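\documentclass[twocolumn,notitlepage,tightenlines,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Brillouin Induced Transparency and Opacity beyond the Phonon-Polariton Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how wide the windows of Brillouin induced transparency and opacity can be made in nanoscale waveguides. In a single resonator they are limited by the phonon-polariton splitting $2f$, where $f$ is the pump-enhanced photon-phonon coupling. We show that a Brillouin waveguide coupled to a lossless bus through a hyperbolic-secant profile is opaque at all frequencies without the pump, and opens a Lorentzian window of width $\Gamma+2f^2/\gamma$ with it, at any coupling strength. Here $\gamma$ and $\Gamma$ are the photon and phonon damping rates. This device reaches the single-frequency limits on contrast and on thermal noise at all frequencies simultaneously. A chain of rings approaches the same limits for opacity, which fixes the largest window of any passive structure at a prescribed extinction and loss. With $M$ Brillouin-active optical modes in strong coupling, the optimal width is of order $\min(f\sqrt{M},f^2/\gamma)$.
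\end{abstract}

\maketitle

\section{Introduction}

Stimulated Brillouin Scattering (SBS) couples two light waves through a sound wave \cite{Boyd}. It is greatly enhanced in waveguides of nanoscale cross section \cite{Rakich,VanLaer}, and under a strong pump the exchange between photons and phonons can outrun their damping. Strong coupling has been reported in resonators \cite{Enzian} and recently in a fiber without a cavity \cite{Blazquez}, and Brillouin waveguides are under study as quantum memories \cite{Zhu,Zoubi2026}.

A pump can also switch the transmission of a weak signal, as in optomechanically induced transparency \cite{Weis,Safavi} and Brillouin Induced Transparency (BIT) \cite{Kim,Dong}. Zoubi \cite{Zoubi2018} explained BIT in a ring, and Brillouin Induced Opacity (BIO) in a waveguide between two mirrors, by the formation of phonon-polaritons. The window then lies between two polariton resonances that are $2f$ apart, so it grows only as the square root of the pump intensity. Optomechanical arrays have been proposed for slow light and for broadband frequency conversion \cite{Chang,Cernotik}. A Brillouin line can also be widened by broadening the pump \cite{Herraez}, but its depth then falls in proportion.

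At a single frequency, the best contrast obtainable from a lossy switchable element is known. The limit goes back to network theory \cite{Schaug,Kawakami} and was carried over to optical materials in \cite{Zanotto}. The closest work to ours is that of Nadarloo and Gholami Ahangaran \cite{Budget}, who treat general passive structures, including a cavity coupled to a resonant emitter, and attain the limit at a chosen frequency. They leave bandwidth as a further constraint. Since causality restricts broadband matching \cite{Fano}, it is not evident that one device can be optimal over a wide band.

In the present paper we show that it can, and we find the cost. For a monochromatic pump we obtain the exact largest width of BIT and of BIO over all passive structures, Eq.~(\ref{Wmax}). It is linear in the pump intensity and exceeds the polariton splitting by a factor of order $f/\gamma$. We also prove a sum rule, Eq.~(\ref{sum}), by which the square-root law is unavoidable for any fixed number of Brillouin-active modes, and we show that its scaling is attained.

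We use two structures: (i) two parallel waveguides with a hyperbolic-secant coupling, and (ii) a chain of rings in a lattice filter \cite{Jinguji}. The first rests on the Rosen-Zener solution \cite{Rosen}, that is, the one-soliton potential \cite{Zakharov}, which was extended to a decaying level in \cite{Vitanov}. The second uses the discrete soliton of \cite{Ablowitz}. Suppressing a transfer by loss or level shifts is the principle of Zeno switches and couplers \cite{Huang,Abdullaev}. Our contribution is to use these solutions to remove the optical detuning from the polariton response, and to prove that the result is optimal.

\section{Interacting Photons and Phonons in Waveguide Networks}

We consider any linear, causal, time-independent and passive optical network that contains Brillouin-active regions. The signal modes of these regions form a vector $a$, and the phonon modes a vector $b$. As in \cite{Zoubi2018}, the pump is classical and monochromatic, the phonons have one frequency $\Omega$, and only the process in which a signal photon becomes a pump photon and a phonon is kept. In the frame of the pump the Hamiltonian is
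\begin{equation}
H=H_{opt}+\hbar\Omega\sum_l b_l^{\dagger}b_l+\hbar\sum_{jl}\left(F_{jl}\,a_j^{\dagger}b_l+\mathrm{h.c.}\right),
\end{equation}
where $H_{opt}$ describes the whole optical network. With the pump off $F=0$, and with the pump on the operator norm obeys $\|F\|\le f$. In an extended waveguide we neglect the propagation of the phonons, as is usual \cite{Boyd}. Then $F$ is multiplication by a local coupling $f(z)$, and $f^2$ measures the peak pump intensity.

Let $\omega=\omega_s-\omega_p-\Omega$ be the detuning of the signal from the Brillouin resonance. The slowly varying amplitudes obey
\begin{eqnarray}\label{eom}
\dot a&=&\dot a|_{opt}-\frac{\gamma}{2}a-iFb+\xi,\nonumber\\
\dot b&=&-\frac{\Gamma}{2}b-iF^{\dagger}a+\eta ,
\end{eqnarray}
where $\xi$ and $\eta$ are external forces. In the input-output formalism \cite{Gardiner} the baths act through $\xi=\sqrt{\gamma}\,a^{in}$ and $\eta=\sqrt{\Gamma}\,b^{in}$. The phonon bath has occupation $\bar n$, and the optical baths are empty. Any further optical loss is counted as part of the network. We define the phonon susceptibility and the cooperativity by
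\begin{equation}
\chi=\frac{1}{\Gamma/2-i\omega},\qquad C=\frac{4f^2}{\gamma\Gamma}.
\end{equation}

We fix an input and an output port. The transmission amplitudes with the pump off and on are $t_0$ and $t_1$, and $T_j=|t_j|^2$. With the pump off, a unit input produces a field $a_0$ in the active modes. With the pump on, linearity gives
\begin{equation}
c^{out}=t_1c^{in}+\langle\alpha,\xi\rangle+\langle\beta,\eta\rangle
\end{equation}
for some response vectors $\alpha(\omega)$ and $\beta(\omega)$. The outgoing flux of quanta cannot exceed the incoming flux, so that
\begin{equation}\label{pass}
T_0+\gamma\|a_0\|^2\le1,\quad T_1+\gamma\|\alpha\|^2+\Gamma\|\beta\|^2\le1 .
\end{equation}
The number of thermal photons per output mode is $N=\bar n\Gamma\|\beta\|^2$.

Two relations connect these quantities. First, the shift $b\to b+\chi\eta$ turns a force $\eta$ on the phonons into a force $-i\chi F\eta$ on the photons. Second, the pump-off solution $(a,b)=(a_0,0)$ solves the pump-on equations if we apply $\eta=iF^{\dagger}a_0$, hence $t_0=t_1+\langle\beta,iF^{\dagger}a_0\rangle$. Therefore
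\begin{equation}\label{two}
\|\beta\|\le f|\chi|\,\|\alpha\|,\qquad |t_1-t_0|\le f\|\beta\|\,\|a_0\| .
\end{equation}
Combining (\ref{pass}) and (\ref{two}) we obtain
\begin{equation}\label{chain}
\frac{|t_1-t_0|^2}{1-T_0}\le\frac{f^2\|\beta\|^2}{\gamma}=\frac{CN}{4\bar n}\le\frac{L}{1-L}\,(1-T_1),
\end{equation}
where $L/(1-L)=f^4/(\gamma\Gamma f^2+\gamma^2|\chi|^{-2})$, that is
\begin{equation}\label{L}
L(\omega)=\frac{f^4}{(f^2+\gamma\Gamma/2)^2+\gamma^2\omega^2}.
\end{equation}
The inequality between the two ends of (\ref{chain}) is the known single-frequency limit \cite{Kawakami,Zanotto,Budget} in our setting. The middle term shows that a device which reaches it also has the least noise compatible with its $t_0$ and $t_1$.

Next we define the window. We choose thresholds $0\le t_d<t_b<1$ and require $|t|\le t_d$ in the dark state and $|t|\ge t_b$ in the bright state. The pumped state is the bright one for BIT and the dark one for BIO. The width $W$ is the total length of the set of detunings at which both conditions hold. Using $(1-x^2)(1-y^2)=(1-xy)^2-(x-y)^2$, Eq.~(\ref{chain}) gives
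\begin{equation}
\frac{\big||t_1|-|t_0|\big|}{1-|t_0t_1|}\le\sqrt{L(\omega)} .
\end{equation}
Inside the window the left side is at least $\rho=(t_b-t_d)/(1-t_bt_d)$. Hence every structure obeys
\begin{equation}\label{Wmax}
W\le W_{max}=\frac{2f^2}{\gamma}\sqrt{\frac{1}{\rho^2}-\left(1+\frac{2}{C}\right)^2},
\end{equation}
and no window exists if the radicand is negative.

A second limit appears when $a$ has a finite number $M$ of components. An input pulse containing one photon cannot put more than one photon into mode $j$. The impulse response of that mode therefore has norm at most one, and Parseval's theorem gives $\int|a_{0j}|^2d\omega\le2\pi$. Likewise, a force $\xi_j=\delta(t)$ creates one quantum, of which at most one leaves by the output port, so that $\int|\alpha_j|^2d\omega\le2\pi$. By (\ref{two}) we have $|t_1-t_0|\le f^2|\chi|\,\|\alpha\|\,\|a_0\|$, and the Cauchy-Schwarz inequality yields the sum rule
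\begin{equation}\label{sum}
\int d\omega\ |t_1-t_0|\,\sqrt{\omega^2+\Gamma^2/4}\ \le\ 2\pi Mf^2 .
\end{equation}
The integral of $|\omega|$ over a set of length $W$ is at least $W^2/4$. Thus
\begin{equation}\label{WM}
W\le f\sqrt{\frac{8\pi M}{t_b-t_d}} ,
\end{equation}
however elaborate the passive part of the network may be. To approach (\ref{Wmax}) one needs at least of order $f^2/\gamma^2$ active modes, which points to an extended waveguide.

\section{Phonon-Polaritons at a Fixed Frequency}

In a uniformly pumped waveguide we take $f$ real and eliminate the phonons by $b=-if\chi a$. A signal of group velocity $v_g$ then has the polariton dispersion
\begin{equation}\label{disp}
v_gk=\omega+\lambda,\qquad\lambda=\frac{i\gamma}{2}+\Sigma,\qquad\Sigma=if^2\chi ,
\end{equation}
with $k$ measured from the phase-matched wavenumber. We write $\lambda_0=i\gamma/2$ and $\lambda_1=i\gamma/2+\Sigma$ for the two pump states. Both lie in the upper half plane, and
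\begin{equation}\label{dist}
\left|\frac{\lambda_1-\lambda_0}{\lambda_1-\lambda_0^{\ast}}\right|^2=\left|\frac{\Sigma}{\Sigma+i\gamma}\right|^2=L(\omega).
\end{equation}

A resonator fixes $k$ and responds to the sum $\omega+\lambda$, which without damping vanishes at the polariton frequencies $\omega=\pm f$. For the two-mirror waveguide of \cite{Zoubi2018} with mirror coupling $u$, and for a ring with a single coupler of rate $2\nu$, the transmission amplitudes are, up to a sign,
\begin{equation}\label{res}
t=\frac{iu}{\omega+\lambda+iu},\qquad w=\frac{\omega+\lambda-i\nu}{\omega+\lambda+i\nu}.
\end{equation}
For $|\omega|\gg f$ the detuning $\omega$ swamps the pump-induced shift $\Sigma\approx-f^2/\omega$. Yet this shift exceeds the photon damping as far out as $|\omega|\approx f^2/\gamma$. We therefore look for a structure that responds to $\lambda$ alone.

For later comparison we use the numbers of \cite{Zoubi2018}, namely $f=3$~MHz, $\gamma=0.1$~MHz and $\Gamma=1$~MHz, so that $C=360$. We take $t_b^2=1/2$ and $t_d^2=10^{-2}$. For BIO in the two-mirror waveguide, $T_0\ge1/2$ requires $|\omega|\le u$. Then $10-\sqrt2\le|1/t_1-1/t_0|=|\Sigma|/u\le f^2/\omega^2$, and $W<2.1$~MHz for every $u$.

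A straight waveguide of transit time $\tau$ has $t=e^{i\lambda\tau}$ apart from a delay. The thresholds require $\gamma\tau\le\ln2$ and $\ln(T_0/T_1)=\Gamma f^2|\chi|^2\tau\ge\ln50$, so that $W<8$~MHz. Broadening the pump redistributes $\ln(T_0/T_1)$ but keeps its area $2\pi f^2\tau$. This allows about $100$~MHz at most, and a width that tends to zero as $t_d\to0$.

\subsection{BIT in Coupled Linear Waveguides}

We place the Brillouin waveguide beside a lossless, Brillouin-inactive bus whose mode has the same wavenumber and group velocity. The signal enters and leaves through the bus. In terms of $s=z/v_g$, with a local coupling rate $K(s)$, the bus field $c$ and the waveguide field $a$ obey
\begin{eqnarray}
(\partial_t+\partial_s)\,c&=&-iKa,\nonumber\\
(\partial_t+\partial_s+\gamma/2)\,a&=&-iKc-ifb .
\end{eqnarray}
Substituting $(c,a)=(x,y)\,e^{-i\omega(t-s)}$ gives
\begin{equation}\label{ZS}
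x'=-iKy,\qquad y'=i\lambda y-iKx .
\end{equation}
The optical detuning has become a common delay, and the frequency now enters only through $\lambda$.

We choose the profile
\begin{equation}
K(s)=\kappa\sech\kappa s .
\end{equation}
Direct differentiation shows that
\begin{equation}\label{sol}
x=\frac{\lambda-i\kappa\tanh\kappa s}{\lambda+i\kappa},\qquad y=\frac{\kappa\sech\kappa s}{\lambda+i\kappa}
\end{equation}
solves (\ref{ZS}) with $(x,y)\to(1,0)$ as $s\to-\infty$. The transmission amplitude is
\begin{equation}\label{tinf}
t(\lambda)=x(+\infty)=\frac{\lambda-i\kappa}{\lambda+i\kappa}.
\end{equation}
This is the ring amplitude in (\ref{res}) with $\omega$ deleted. The coupler acts as a ring that is resonant with every signal frequency. At $\kappa=\gamma/2$ it is critically coupled, and for all $\omega$ we get
\begin{equation}\label{main}
t_0=0,\qquad t_1=\frac{f^2}{f^2+\gamma\Gamma/2-i\gamma\omega}.
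\end{equation}
Thus $T_1=L(\omega)$, a single Lorentzian of height $C^2/(C+2)^2$ and full width
\begin{equation}
\Gamma+2f^2/\gamma .
\end{equation}
A critically coupled ring has this line shape only for $f,|\omega|\ll\gamma$ \cite{Weis}. Here it is exact at any coupling strength, and no polariton doublet cuts it off.

Both ends of (\ref{chain}) now equal $L$. No passive structure that is dark without the pump can transmit more at any frequency, and (\ref{Wmax}) is an equality for $t_d=0$ and every $t_b$. The middle term of (\ref{chain}) gives the noise referred to the input,
\begin{equation}
N/T_1=4\bar n/C ,
\end{equation}
which is minimal and independent of frequency. A thermal loss channel destroys all entanglement if and only if $N\ge T$ \cite{Holevo}. Hence for $C\le4\bar n$ no BIT device with $t_0=0$ can transmit entanglement, while for $C>4\bar n$ the coupler does so at every frequency.

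We now cut the coupler to $|s|\le\tau/2$. A second solution of (\ref{ZS}) is $e^{i\lambda s}(-\kappa\sech\kappa s,\ \lambda+i\kappa\tanh\kappa s)$. Combining it with (\ref{sol}) to give $(1,0)$ at the entrance, we find
\begin{equation}\label{fin}
t_{\tau}(\lambda)=\frac{(\lambda-i\kappa h)^2+\kappa^2(1-h^2)\,e^{i\lambda\tau}}{\lambda^2+\kappa^2},
\end{equation}
where $h=\tanh(\kappa\tau/2)$. The singularity at $\lambda=i\kappa$ is removable, and for $\kappa=\gamma/2$ the dark amplitude is
\begin{equation}
t_{\tau}(\lambda_0)=(1-h)+\frac{\gamma\tau}{4}(1-h)^2\approx2e^{-\gamma\tau/2},
\end{equation}
the same at all frequencies. Subtracting (\ref{tinf}) from (\ref{fin}) gives
\begin{equation}
t_{\tau}-t=(1-h)\,\frac{2i\kappa\lambda+\kappa^2(1+h)(1+e^{i\lambda\tau})}{\lambda^2+\kappa^2}.
\end{equation}
For real $\lambda$ its modulus is at most $5(1-h)\le10e^{-\kappa\tau}$. The difference is bounded and analytic in the upper half plane, so by the maximum principle the same estimate holds at every detuning and pump intensity.

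Other imperfections can be bounded as well. Let $\lambda$ be changed by $\delta\lambda(s)$ in the infinite coupler, with the local damping still at least $\gamma$, and let $(\tilde x,\tilde y)$ be the new solution. Integrating the derivative of $x(-s)\tilde x(s)+y(-s)\tilde y(s)$ gives exactly $\delta t=i\int\delta\lambda\,y\tilde y\,ds$. Flux conservation gives $\gamma\int|\tilde y|^2ds\le1$, and (\ref{sol}) gives $\int|y|^2ds=\gamma/|\Sigma+i\gamma|^2$. Therefore
\begin{equation}\label{tol}
|\delta t|\le\frac{\max|\delta\lambda|}{|\Sigma+i\gamma|},
\end{equation}
with $\Sigma=0$ when the pump is off. A pump intensity that deviates by $10\%$ along the guide changes $t_1$ by at most $10\%$ and leaves $t_0=0$. A group velocity mismatch $\delta v$ gives $|t_0|\le|\omega\,\delta v/v|/\gamma$, where $v$ is the bus velocity. Finally, a bus with damping rate $\gamma_b<\gamma$ has the amplitude $e^{-\gamma_b\tau/2}\,t_{\tau}(\lambda-i\gamma_b/2)$, so we need $\gamma_b\tau\ll1$.

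With the numbers above, the line is $181$~MHz wide and has a peak transmission of $0.989$, whereas the polariton splitting is $6$~MHz. Entanglement can be transmitted for $\bar n<90$. A length of $\gamma\tau=12$ gives $T_0\approx2.5\times10^{-5}$ and changes $t_1$ by at most $0.025$. A velocity match of one part in $10^4$ keeps $T_0$ below $10^{-2}$ across the line.

\subsection{BIO in Chains of Ring Waveguides}

For opacity the transmission zero must lie at $\lambda_1$, which depends on frequency. We therefore construct the more general response
\begin{equation}\label{mob}
m(\omega,\lambda)=\frac{\lambda-\mu(\omega)}{\lambda-\mu^{\ast}(\omega)},\qquad\mathrm{Im}\,\mu>0,
\end{equation}
for an arbitrary continuous $\mu(\omega)$ on a band $|\omega|\le W/2$, up to a phase that does not depend on the pump.

We use a lattice of two arms and $M$ stages. In each stage the lower arm passes one Brillouin ring, with the amplitude $w$ of (\ref{res}), and the arms are then mixed by a lossless coupler. Let $re^{i\phi}$ be the value of $w$ at $\lambda=\mu$. After an arbitrarily small change of $\mu$ we may assume $0<r<1$ on the band, so that $\phi(\omega)$ is continuous. We add a phase $-\phi$ to each ring and write $\zeta=e^{-i\phi}w$. Then $(r-\zeta)/(1-r\zeta)$ maps the upper half $\lambda$ plane conformally onto the unit disk and vanishes at $\mu$. It therefore equals $m$ up to a phase independent of $\lambda$.

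For $n=0,\dots,M-1$ the stages act as
\begin{eqnarray}\label{lat}
x_{n+1}&=&x_n\cos\theta_n-\zeta y_n\sin\theta_n,\nonumber\\
y_{n+1}&=&x_n\sin\theta_n+\zeta y_n\cos\theta_n,
\end{eqnarray}
and we take the discrete hyperbolic secant
\begin{equation}
\tan\theta_n=\frac{(1-r^2)\sqrt{q_n}}{r\,(1+q_n)},\qquad q_n=r^{M-1-2n},
\end{equation}
with $0<\theta_n<\pi/2$. For $n=0,\dots,M$ we define
\begin{equation}
A_n=\sqrt{\frac{1+r^2q_n}{1+q_n}},\qquad B_n=\frac{(1-r^2)\sqrt{q_n}}{A_n(1+q_n)} .
\end{equation}
These satisfy $\tan\theta_n=A_nB_n/r$, $A_{n+1}=A_n\cos\theta_n$ and $B_{n+1}=A_n\sin\theta_n$. It follows by substitution that
\begin{equation}
x_n=\frac{A_n-r\zeta/A_n}{1-r\zeta},\qquad y_n=\frac{B_n}{1-r\zeta}
\end{equation}
solves (\ref{lat}).

For $|\zeta|=1$ the transfer matrix $U$ of the lattice is unitary. Moreover $(x_n,y_n)$ is a unit vector, since $A_n^2+r^2/A_n^2+B_n^2=1+r^2$. The transmission through the upper arm is then
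\begin{equation}
U_{11}=x_Mx_0^{\ast}+(\det U)\,y_M^{\ast}y_0 .
\end{equation}
At the two ends we have $A_M=r/A_0$ and $B_M=B_0\le(1-r^2)\sqrt{q_0}$, with $r\le A_0\le1$ and $1-A_0\le(1-r)q_0$. Using $|1-r\zeta|\ge1-r$ we get
\begin{equation}
|x_0-1|\le2q_0,\qquad\left|x_M-\frac{r-\zeta}{1-r\zeta}\right|\le2q_0,
\end{equation}
and $|y_0y_M|\le4q_0$. The total error is at most $8q_0$. As $U_{11}$ is a polynomial in $\zeta$, the maximum principle extends this bound to $|\zeta|\le1$, which covers both pump states. With $1-r^2=4\nu\,\mathrm{Im}\,\mu/|\omega+\mu+i\nu|^2$ we arrive at
\begin{equation}\label{err}
\left|U_{11}-\frac{r-\zeta}{1-r\zeta}\right|\le8r^{M-1}\le8e^{-(M-1)/M_0},
\end{equation}
where
\begin{equation}
M_0=\max_{|\omega|\le W/2}\frac{|\omega+\mu+i\nu|^2}{2\nu\,\mathrm{Im}\,\mu}.
\end{equation}

The angles $\theta_n$ and $\phi$ depend on frequency, and we must check that causal elements can produce them. A rotation is a phase difference placed between two fixed balanced couplers. It is thus enough to produce an arbitrary continuous phase difference $\psi(\omega)$ between the arms, and by repeating the element we may assume $|\psi|<\pi$. We approximate $\tan(\psi/2)$ uniformly on the band by a real polynomial $P$. The function $(1+iP)/(1-iP)$ then approximates $e^{i\psi}$. It is rational and has unit modulus on the real axis. Up to a constant phase it is therefore a ratio of two finite products of factors $(\omega-z)/(\omega-z^{\ast})$ with $\mathrm{Im}\,z>0$.

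Each such factor is the transmission of a lossless inactive ring. We put the numerator in one arm and the denominator in the other, which gives the required difference together with a common phase. All the stages are contractions, so the approximation errors at most add, and they can be made arbitrarily small without changing $M$. This completes the construction of (\ref{mob}).

Choosing $\mu=\lambda_1(\omega)$ and using (\ref{dist}), we obtain
\begin{equation}\label{BIO}
T_1\to0,\qquad T_0\to L(\omega)
\end{equation}
uniformly on the band and exponentially in $M$. This is optimal BIO. For $\nu=W/2$ and $W\ge\gamma$, the identity $|\Sigma|^2=(2f^2/\Gamma)\,\mathrm{Im}\,\Sigma$ gives $M_0\le5W/\gamma+4f^2/(\Gamma W)$.

Now let $t_d>0$, for either BIO or BIT. Let $m_0$ be the conformal map of the upper half plane onto the disk that sends the dark value of $\lambda$ to $0$ and the bright value to $\sqrt L$. For $0<d<t_d$, the map $(m_0+d)/(1+dm_0)$ is of the form (\ref{mob}) up to a phase, with a continuous $\mu$. Its dark amplitude is $d$. Its bright amplitude is $(\sqrt L+d)/(1+d\sqrt L)$, which exceeds $t_b$ when $\sqrt L>(t_b-d)/(1-t_bd)$. Letting $d$ approach $t_d$, we conclude that \emph{every width below $W_{max}$ is realized by a finite structure}. Equation (\ref{Wmax}) is thus the exact optimum for both effects. Table \ref{tab} collects the numbers.

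\begin{table}[b]
\caption{Window widths for $t_b^2=1/2$ and $t_d^2=10^{-2}$ at $f=3$~MHz, $\gamma=0.1$~MHz and $\Gamma=1$~MHz, evaluated from the formulas in the text.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lr}
Structure & $W$ (MHz)\\
\hline
Two-mirror waveguide \cite{Zoubi2018}, any $u$ & $<2.1$\\
Straight waveguide & $<8$\\
Any network with one active mode & $<20$\\
Straight waveguide, broadened pump & $\lesssim100$\\
Hyperbolic-secant coupler (BIT, $T_0=0$) & $179$\\
Optimal ring chain (BIO or BIT), $W_{max}$ & $208$
\end{tabular}
\end{ruledtabular}
\end{table}

It remains to show that the scaling in (\ref{WM}) is attained. We take $\mu=i\kappa$ and put the lattice in one arm of a balanced interferometer, with the phases of the arms equalized by the same filters. Up to the error (\ref{err}), the two outputs are
\begin{equation}
\frac{1+m}{2}=\frac{\lambda}{\lambda+i\kappa},\qquad\frac{1-m}{2}=\frac{i\kappa}{\lambda+i\kappa},
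\end{equation}
and they sum to one. With the pump off the first is at most $\gamma/2\kappa$ in modulus, and with the pump on the second is at most $\kappa/|\Sigma|$. We fix $\epsilon<1/4$ and $W\ge\max(f,\Gamma)$, and set $\nu=W/2$ and $\kappa=\epsilon f^2/W$. Then $|\Sigma|\ge f^2/W$ on the band, and $M_0\le5W/4\kappa$. The two leakage amplitudes and the error (\ref{err}) are all at most $\epsilon$ provided that
\begin{equation}
W\le\min\left\{f\sqrt{\frac{4\epsilon\,(M-1)}{5\ln(8/\epsilon)}},\ \frac{2\epsilon^2f^2}{\gamma}\right\}.
\end{equation}
One output then shows BIT and the other BIO, with $t_d=2\epsilon$ and $t_b=1-2\epsilon$. We compare this with (\ref{Wmax}) and (\ref{WM}). For $f\ge\Gamma$, and for sufficiently large $M$ and $f/\gamma$, the optimal width with $M$ active modes is
\begin{equation}\label{law}
W_{opt}\asymp\min\left(f\sqrt M,\ f^2/\gamma\right),
\end{equation}
up to factors that depend only on $t_b$ and $t_d>0$.

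\section{Conclusions}

The polariton splitting limits BIT and BIO only when few optical modes take part. A resonator measures the polariton frequency at a fixed wavenumber. A velocity-matched bus instead measures the polariton wavenumber at a fixed frequency, and remains sensitive to the pump up to detunings of order $f^2/\gamma$. On this basis we obtained the transparency window (\ref{main}), which is optimal in contrast and in thermal noise at every frequency, and its counterpart (\ref{BIO}) for opacity. The largest possible window is (\ref{Wmax}), and the law (\ref{law}) connects it to the square-root scaling of \cite{Zoubi2018}.

All comparisons were made at equal $f$, that is, at equal pump intensity inside the waveguide. A long device stores more pump energy than a small resonator, and the sum rule shows that its larger number of modes cannot be avoided. The coupler must be about twelve attenuation lengths long. This is half a meter at a loss of $1$~dB/cm, but kilometers for the very small $\gamma$ of our example. The pump must be maintained along this length, in a mode that does not couple to the bus. The Stokes process, omitted here as in \cite{Zoubi2018}, has the gain exponent $C\gamma\tau$ and must be suppressed, for instance by a stop band \cite{Merklein}. The window must also remain narrow compared with $\Omega$.

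The upper limits hold for any loss in the passive network, while attaining them requires that loss to be negligible. We have not determined the best constant when all the waveguides are equally lossy. The ring chain establishes what is possible, but we have not minimized its number of passive filters or their common dispersion. The hyperbolic-secant coupler needs no such filters. Since (\ref{tinf}) holds for any local passive susceptibility, the same coupler should be of use with atomic and Raman media as well.

\begin{thebibliography}{99}
\bibitem{Boyd} R. W. Boyd, \emph{Nonlinear Optics}, 3rd ed. (Academic Press, 2008).
\bibitem{Rakich} P. T. Rakich, C. Reinke, R. Camacho, P. Davids, and Z. Wang, Phys. Rev. X \textbf{2}, 011008 (2012).
\bibitem{VanLaer} R. Van Laer, B. Kuyken, D. Van Thourhout, and R. Baets, Nat. Photon. \textbf{9}, 199 (2015).
\bibitem{Enzian} G. Enzian \emph{et al.}, Optica \textbf{6}, 7 (2019).
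\bibitem{Blazquez} L. Bl\'azquez Mart\'inez, C. Zhu, and B. Stiller, arXiv:2507.08673.
\bibitem{Zhu} C. Zhu, C. Genes, and B. Stiller, arXiv:2604.05602.
\bibitem{Zoubi2026} H. Zoubi, arXiv:2607.01816.
\bibitem{Weis} S. Weis \emph{et al.}, Science \textbf{330}, 1520 (2010).
\bibitem{Safavi} A. H. Safavi-Naeini \emph{et al.}, Nature \textbf{472}, 69 (2011).
\bibitem{Kim} J. Kim, M. C. Kuzyk, K. Han, H. Wang, and G. Bahl, Nat. Phys. \textbf{11}, 275 (2015).
\bibitem{Dong} C.-H. Dong \emph{et al.}, Nat. Commun. \textbf{6}, 6193 (2015).
\bibitem{Zoubi2018} H. Zoubi, \emph{Phonon-polaritons in nanoscale waveguides}, J. Opt. \textbf{20}, 095001 (2018); arXiv:1807.05608.
\bibitem{Chang} D. E. Chang, A. H. Safavi-Naeini, M. Hafezi, and O. Painter, New J. Phys. \textbf{13}, 023003 (2011).
\bibitem{Cernotik} O. \v{C}ernot\'ik, S. Mahmoodian, and K. Hammerer, Phys. Rev. Lett. \textbf{121}, 110506 (2018).
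\bibitem{Herraez} M. Gonz\'alez Herr\'aez, K. Y. Song, and L. Th\'evenaz, Opt. Express \textbf{14}, 1395 (2006).
\bibitem{Schaug} T. Schaug-Pettersen and A. Tonning, IRE Trans. Circuit Theory \textbf{6}, 150 (1959).
\bibitem{Kawakami} S. Kawakami, IEEE Trans. Circuit Theory \textbf{12}, 321 (1965).
\bibitem{Zanotto} S. Zanotto, F. Morichetti, and A. Melloni, Laser Photon. Rev. \textbf{9}, 666 (2015).
\bibitem{Budget} A. Nadarloo and M. Gholami Ahangaran, \emph{The Tuning Budget of Light}, arXiv:2612.01536.
\bibitem{Fano} R. M. Fano, J. Franklin Inst. \textbf{249}, 57 (1950).
\bibitem{Jinguji} K. Jinguji and M. Kawachi, J. Lightwave Technol. \textbf{13}, 73 (1995).
\bibitem{Rosen} N. Rosen and C. Zener, Phys. Rev. \textbf{40}, 502 (1932).
\bibitem{Zakharov} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP \textbf{34}, 62 (1972).
\bibitem{Vitanov} N. V. Vitanov and S. Stenholm, Phys. Rev. A \textbf{55}, 2982 (1997).
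\bibitem{Ablowitz} M. J. Ablowitz and J. F. Ladik, J. Math. Phys. \textbf{17}, 1011 (1976).
\bibitem{Huang} Y.-P. Huang, J. B. Altepeter, and P. Kumar, arXiv:1008.2408.
\bibitem{Abdullaev} F. Kh. Abdullaev, V. V. Konotop, and V. S. Shchesnovich, arXiv:1103.2445.
\bibitem{Gardiner} C. W. Gardiner and M. J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
\bibitem{Holevo} A. S. Holevo, Probl. Inf. Transm. \textbf{44}, 171 (2008).
\bibitem{Merklein} M. Merklein \emph{et al.}, Nat. Commun. \textbf{6}, 6396 (2015).
\end{thebibliography}

\end{document}
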